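\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
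\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\wt}{wt}

\title{Gauged Laplacians on homogeneous vector bundles\\
over irreducible quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We express through Casimir operators the gauged Laplacian of every irreducible homogeneous vector bundle over every irreducible quantum flag manifold. Unlike its classical limit, this operator need not be a scalar on isotypic components. We classify the bundles for which it is, and give their spectra in closed form. On all other bundles the classical levels split by unbounded amounts, and we locate the energies up to a bounded error. The quantum projective spaces are the only base spaces on which the energies of all bundles can be written by radicals in $q$.
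\end{abstract}

\section{Introduction}

The questions treated in this paper have a geometric origin and a physical one.

The geometric origin is the following classical fact. Let $G/L$ be an irreducible compact Hermitian symmetric space. An irreducible representation of $L$, of highest weight $\mu$, determines a vector bundle with a canonical connection. Its gauged Laplacian is proportional to the difference of the quadratic Casimir operators of $G$ and $L$. Thus, on the isotypic component of highest weight $\lambda$, it is the scalar
\begin{equation}\label{class}
\half\big(c(\lambda)-c(\mu)\big),\qquad c(\nu):=(\nu,\nu+2\rho),
\end{equation}
plus a constant which depends only on the bundle. Symmetry alone diagonalizes the operator, even when a representation of $G$ occurs many times among the sections.

Physically, the numbers \eqref{class} are the Landau levels of a particle in a homogeneous gauge field, which is nonabelian when the bundle has higher rank. One would like to know these levels, and their degeneracies, when $G$ is replaced by a quantum group.

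Landi, Reina and Zampini \cite{LRZ} asked for noncommutative versions of the Casimir formula. They found one for the line bundles over the standard Podle\'s sphere, where they diagonalized the gauged Laplacian. Other Hodge operators and calculi on that fibration were studied in \cite{Za,LZ}, and monopoles on the quantum projective plane in \cite{DL}. Twisted Dolbeault Laplacians on quantum projective spaces were related to a Casimir element in \cite{DD}. In higher rank, spectra were computed for the antiholomorphic forms on the quantum flag manifold of type $B_2$ \cite{DOW} and for functions on quantum quadrics \cite{DG}. Spectral gaps for twists by negative line bundles are in \cite{DOS}. For Dirac operators, obstructions to a quantum Parthasarathy formula were found by Matassa \cite{Mat}.

We treat all irreducible homogeneous bundles over all irreducible quantum flag manifolds, the exceptional ones included, for all positive $q\neq1$. Line bundles enter as an intermediate step; our subject is the bundles of higher rank. The replacement for \eqref{class} is the exact formula (Theorem~\ref{th:cas})
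\[
\sum_{j=1}^{k} q^{G_j/2}\,\frac{1-q^{-D_j}}{q-q^{-1}} .
\]
Here $G_j$ and $D_j$ are increments of the Casimir operator of the structure group along a tensor product, read from the left and from the right respectively. At $q=1$ the sum telescopes to \eqref{class}. For $q\ne1$ the situation is as follows.
\begin{itemize}
\item For every bundle, the energies stay at a bounded distance from those of the scalar Laplacian (Proposition~\ref{pr:loc}).
\item Symmetry diagonalizes the gauged Laplacian exactly for the bundles in an explicit list, and for these we give the spectrum (Theorem~\ref{th:class}). The list contains all bundles over projective spaces, all Schur functors of either tautological bundle over Grassmannians, and the spinor bundles over quadrics. For any bundle outside the list, the splitting of the classical levels is unbounded.
\item If the base is not a projective space, some bundles have energies which cannot be expressed by radicals in $q$ (Theorem~\ref{th:gal}).
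\end{itemize}
So an explicit diagonalization like that of \cite{LRZ} exists for all bundles if and only if the base is a quantum projective space. We do not claim that every single bundle outside the list has an unsolvable spectrum.

The plan is the following. Sect.~\ref{se:qfm} describes the spaces and the bundles. In Sect.~\ref{se:con} we introduce the connection and reduce its Laplacian to an element of the quantized enveloping algebra. The Casimir formula and the estimate of the energies are in Sect.~\ref{se:cas}, the classification is in Sect.~\ref{se:class}, and the unsolvability is in Sect.~\ref{se:gal}. Some computations with classical weights are deferred to App.~\ref{app}.

\section{The quantum flag manifolds and their bundles}\label{se:qfm}

This section collects known material. We write $[x]=(q^x-q^{-x})/(q-q^{-1})$.

\subsection{The root data}

Let $\fg$ be a complex simple Lie algebra, with simple roots $\alpha_j$ and fundamental weights $\omega_j$ in Bourbaki's numbering. Let $\rho$ be the Weyl vector and $\theta=\sum\theta_j\alpha_j$ the highest root, with $(\theta,\theta)=2$. Fix a node $o$ with $\theta_o=1$ and put $\omega=\omega_o$. Then $\fg=\fn^-\oplus\fl\oplus\fn^+$, where $\fl$ is the Levi subalgebra obtained by deleting $o$, and $\fn^\pm$ are abelian and irreducible under $\fl$. The roots of $\fn^+$ form the set $\Phi$ of roots $\alpha$ with $(\alpha,\omega)=1$.

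Let $\gamma_1=\theta$, and let $\gamma_{i+1}$ be the highest root in $\Phi$ strongly orthogonal to $\gamma_1,\dots,\gamma_i$. This produces $r$ long roots, where $r$ is the rank of the symmetric space. With $p=(\rho,\theta)+1$ one has
\[
\rho_i:=(\rho,\gamma_i)=p-1-a(i-1)\geq1 ,
\]
the constants being as follows.
\[
\begin{array}{l|c|c|c|c|c}
 &\fg&o&r&a&p\\ \hline
\text{Grassmannian}&\mathfrak{sl}(\ell)&\text{any}&\min(o,\ell-o)&2&\ell\\
\text{Lagrangian Grassmannian}&\mathfrak{sp}(2\ell),\ \ell\ge2&\ell&\ell&1&\ell+1\\
\text{odd quadric}&\mathfrak{so}(2\ell+1),\ \ell\ge3&1&2&2\ell-3&2\ell-1\\
\text{even quadric}&\mathfrak{so}(2\ell),\ \ell\ge4&1&2&2\ell-4&2\ell-2\\
\text{spinor variety}&\mathfrak{so}(2\ell),\ \ell\ge4&\ell&\lfloor \ell/2\rfloor&4&2\ell-2\\
\text{Cayley plane}&E_6&1&2&6&12\\
\text{Freudenthal variety}&E_7&7&3&8&18
\end{array}
\]
The spaces with $r=1$ are the projective spaces.

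If $\rho_\fl$ is the Weyl vector of $\fl$ and $w_\fl$ the longest element of its Weyl group, then
\begin{equation}\label{rho}
2\rho-2\rho_\fl=\rho+w_\fl\rho=p\,\omega .
\end{equation}
Partitions $m$ will always have at most $r$ parts. We write $|m|=\sum m_i$, and $\delta_i$ for the $i$-th coordinate vector. The weight $\gamma(m)=\sum m_i\gamma_i$ is dominant. So is $\gamma(1^r)-\omega=s_{\gamma_1}\cdots s_{\gamma_r}(-\omega)$, whence $(\gamma(1^r),\alpha_o)\geq1$. Finally,
\begin{equation}\label{heights}
\sum_{\alpha\in\Phi}q^{p-2(\rho,\alpha)}=\sum_{i=1}^r[\rho_i].
\end{equation}
Indeed, from the lists of roots, the left side is $[o][\ell-o]$ in the first row of the table, $[\ell]+\dots+[1]$ in the second, and $[p-1]+[1]$ for quadrics. In the last three rows it is $[2\ell-3]+[2\ell-7]+\cdots$, $[11]+[5]$ and $[17]+[9]+[1]$.

\subsection{The algebras}

We use the conventions of \cite{KS} for $\cu=\cu_q(\fg)$. The element $K_\nu$ acts on a vector of weight $\nu'$ as $q^{(\nu,\nu')}$. With $K_j=K_{\alpha_j}$ and $q_j=q^{(\alpha_j,\alpha_j)/2}$,
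\begin{gather*}
[E_j,F_j]=\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}},\qquad K_j^*=K_j,\qquad F_j^*=E_jK_j^{-1},\\
\Delta E_j=E_j\otimes K_j+1\otimes E_j,\qquad \Delta F_j=F_j\otimes1+K_j^{-1}\otimes F_j .
\end{gather*}
The square of the antipode $S$ is conjugation by $K_{2\rho}$. Let $\cl=\cu_q(\fl)$ be generated by all $K_j^{\pm1}$ and by the $E_j,F_j$ with $j\ne o$. We take $q>1$. This is no restriction: $K_j\mapsto K_j$, $E_j\mapsto q_jK_jF_j$, $F_j\mapsto q_j^{-1}E_jK_j^{-1}$ is an isomorphism of Hopf $*$-algebras from $\cu_{1/q}(\fg)$ to $\cu_q(\fg)$ which respects the Levi subalgebras.

The finite dimensional irreducible weight modules of $\cu$ and $\cl$ are denoted by $V_\lambda$ and $W_\mu$. They are unitary, and their branching and tensor product rules are the classical ones. All our $\cl$-modules are sums of $W_\mu$'s. In Sect.~\ref{se:cas} we also allow $\mu$ to be shifted by real multiples of $\omega$.

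The \emph{Casimir operator} $C_X$ of an $\cl$-module $X$ is the operator equal to $c(\nu)=(\nu,\nu+2\rho)$ on each copy of $W_\nu$. By \eqref{rho} it differs from the usual one by the term $p(\nu,\omega)$, which is additive in tensor products. The braiding $\sigma$ of $\cl$-modules satisfies (see \cite[Ch.~8]{KS})
\begin{gather}
\sigma(v\otimes w)=q^{(\wt v,\wt w)}\,w\otimes v\quad\text{if $v$ is a highest or $w$ is a lowest weight vector},\label{br1}\\
\sigma_{X,Y}^*=\sigma_{Y,X},\qquad \sigma_{Y,X}\,\sigma_{X,Y}=q^{C_{X\otimes Y}-C_X-C_Y}.\label{br2}
\end{gather}

Let $\ad(g)u=g_{(1)}uS(g_{(2)})$. The space $N=\ad(\cl)F_o$ is isomorphic to $W_{-\alpha_o}$, the quantum analogue of $\fn^-$. It generates a graded subalgebra $\cs=\bigoplus_k\cs^k$ of $\cu$, and multiplication identifies $\cs\otimes\langle F_j:j\neq o\rangle$ with the algebra generated by all $F_j$. The algebra $\cs$ has a Poincar\'e--Birkhoff--Witt basis, in which it is a deformation, rational in $q^{1/2}$, of the symmetric algebra of $\fn^-$ \cite{KMT,Zw}. By Schmid's theorem \cite{Sch}, it is therefore multiplicity free:
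\[
\cs^k=\bigoplus_{|m|=k}\cs_m,\qquad \cs_m\simeq W_{\gamma(m)}^* .
\]
The highest weight of $\cs_m$ is $-w_\fl\gamma(m)$, so \eqref{rho} gives
\begin{equation}\label{casS}
C_{\cs_m}=2\sum\nolimits_i m_i(m_i+\rho_i-p).
\end{equation}
In particular $C_N=0$.

If $\cs_m$ occurs in $\cs_{m'}\otimes N$, then $\gamma(m)-\gamma(m')\in\Phi$, and hence $m=m'+\delta_i$ for some $i$. Conversely, if $m-\delta_i$ is a partition, then
\begin{equation}\label{pieri}
\cs_m\subset\cs_{m-\delta_i}N
\end{equation}
for all but finitely many $q$, since at $q=1$ this is the classical Pieri rule \cite{Up,Zh}.

\subsection{The associated bundles}

Let $\ca=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ be the coordinate $*$-algebra of the compact quantum group, with its left action $\triangleright$ of $\cu$ and its Haar state $h$. The quantum flag manifold is the subalgebra $\cb$ of $\cl$-invariants. A finite dimensional unitary $\cl$-module $W$ gives the left $\cb$-module of sections
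\[
\ce(W)=\Hom_\cl(W,\ca)=\bigoplus\nolimits_\lambda V_\lambda^*\otimes\Hom_\cl(W,V_\lambda).
\]
The summands are its isotypic components. Multiplication in $\ca$ identifies $\ce(W')\otimes_\cb\ce(W)$ with $\ce(W'\otimes W)$.

With an orthonormal basis $\{w_i\}$ of $W$, the Hermitian structure of $\ce(W)$ is $\sum_i\phi(w_i)\psi(w_i)^*\in\cb$. Applying $h$ gives a scalar product. By the orthogonality relations, the isotypic components are orthogonal. On each of them the scalar product is the tensor product of a scalar product on $V_\lambda^*$, independent of $W$, with
\begin{equation}\label{sp}
\langle\phi,\psi\rangle=\tr_W(K_{2\rho}\,\psi^*\phi),\qquad \phi,\psi\in\Hom_\cl(W,V_\lambda).
\end{equation}

\section{The connection and its Laplacian}\label{se:con}

\subsection{The calculus and the connection}

Since $(\ad(g)u)^*=\ad(S(g)^*)u^*$, the space $N^\dagger=\{u^*:u\in N\}$ equals $\ad(\cl)(E_oK_o^{-1})$. Put $\mathcal T=N\oplus N^\dagger$. This is the tangent space of the Heckenberger--Kolb calculus \cite{HK1,HK2} (see also \cite{Kr,Ta}), so that
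\[
\Omega^1=\ce(\mathcal T),\qquad (\dd b)(u)=u\triangleright b .
\]
The form of the coproduct gives $u\triangleright(bf)=(u\triangleright b)f+b\,(u\triangleright f)$ for $u\in\mathcal T$, $b\in\cb$ and $f\in\ca$. Hence
\[
\nabla:\ce(W)\to\Omega^1\otimes_\cb\ce(W)=\ce(\mathcal T\otimes W),\qquad(\nabla\phi)(u\otimes w)=u\triangleright\phi(w),
\]
is a covariant connection. From now on $W=W_\mu$. Then $\Hom_\cl(\mathcal T\otimes W,W)=0$, so there is no other covariant connection (cf.\ \cite{DKOSS}).

Give $N$ the invariant scalar product for which $u_o=q^{-1}F_o$ is a unit vector. Complete $u_o$ to an orthonormal basis $\{u_\alpha\}_{\alpha\in\Phi}$, with $u_\alpha$ of weight $-\alpha$. For a $\cu$-module $V$ define
\[
\ff:N\otimes V\to V,\quad u\otimes v\mapsto uv,\qquad\qquad
\ee:V\to N\otimes V,\quad v\mapsto\sum\nolimits_\alpha u_\alpha\otimes u_\alpha^*v .
\]
Both maps are $\cl$-linear, the second because $\sum u_\alpha\otimes u_\alpha^*$ is invariant. If $V$ is unitary, $\ee=\ff^*$. We set
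\[
H=\ff\,\ee=\sum\nolimits_\alpha u_\alpha u_\alpha^*,\qquad J=\sigma_{V,N}\,\sigma_{N,V}=q^{C_{N\otimes V}-C_V}.
\]
The next relation is a form of Majid's description of $\cu$ as a double bosonization \cite{Maj}.

\begin{lemm}
On $N\otimes V$ one has
\begin{equation}\label{comm}
\ee\,\ff=(1\otimes\ff)(\sigma\otimes1)(1\otimes\ee)+\frac{1-J}{q-q^{-1}} .
\end{equation}
\end{lemm}
\begin{proof}
The matrix entries of an $\cl$-endomorphism of $N\otimes V$ define an $\cl$-linear map $N^*\otimes N\to\End V$. The module $N^*\otimes N$ is generated by the product of the lowest and the highest weight vector. So it suffices to compare the $(u_o,u_o)$ entries. By \eqref{br1} and \eqref{br2}, this entry is $q^2u_ou_o^*$ for the first term on the right, and $K_o^{-2}$ for $J$. On the left it is
\[
u_o^*u_o=E_oF_oK_o^{-1}=q^2u_ou_o^*+\frac{1-K_o^{-2}}{q-q^{-1}}.\qedhere
\]
\end{proof}

\subsection{The gauged Laplacian}

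\begin{defi}
Given an invariant scalar product on $\mathcal T$, the gauged Laplacian on $\ce(W_\mu)$ is $\Box_\nabla=\half\nabla^*\nabla$.
\end{defi}

\begin{prop}\label{pr:H}
Let $\nabla_-$ and $\nabla_+$ be the components of $\nabla$ along $N$ and $N^\dagger$. With the above scalar product on $N$, and a suitable normalization of the one on $N^\dagger$, one has on each $\Hom_\cl(W_\mu,V_\lambda)$
\[
\nabla_+^*\nabla_+=H,\qquad \nabla_-^*\nabla_-=H+R(\mu),\qquad R(\mu)=\sum_{\alpha\in\Phi}q^{-(\mu+2\rho,\alpha)}\,[(\mu,\alpha)].
\]
In particular $\Box_\nabla=H+\half R(\mu)$.
\end{prop}
\begin{proof}
The partial trace $\ptr(Z)=\tr_N((K_{-2\rho}\otimes1)Z)$ sends $\cl$-endomorphisms of $N\otimes V$ to $\cl$-endomorphisms of $V$. By \eqref{rho}, the traces of $K_{2\rho}$ and $K_{-2\rho}$ on $W_\nu$ have ratio $q^{2p(\nu,\omega)}$. Since $\nabla_-\phi=\ff(1\otimes\phi)$, and tensoring with $N$ lowers $(\nu,\omega)$ by one, \eqref{sp} gives
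\[
\nabla_-^*\nabla_-=q^{-2p}\ptr(\ee\,\ff).
\]
The operators $\ptr(\sigma)$ on $N$ and $\ptr(J)$ on $W_\mu$ are scalars. We evaluate them on lowest weight vectors, using \eqref{br1}, \eqref{br2} and \eqref{rho}:
\[
\ptr(\sigma)=q^{2(\rho,\theta)+2}=q^{2p},\qquad
\ptr(J)=\sum_{\alpha\in\Phi}q^{2(\rho-w_\fl\mu,\alpha)}=q^{2p}\sum_{\alpha\in\Phi}q^{-2(\mu+\rho,\alpha)} .
\]
For $\mu=0$ the last expression is $\ptr(1)$. The partial trace of \eqref{comm} is now the formula for $\nabla_-^*\nabla_-$.

In the same way $\nabla_+^*\nabla_+=q^{2p}\sum_iy_i^*\,\ad(K_{-2\rho})(y_i)$, for an orthonormal weight basis $\{y_i\}$ of $N^\dagger$. The tensor $\sum_iy_i^*\otimes\ad(K_{-2\rho})y_i\in N\otimes N^\dagger$ is invariant. By Schur's lemma it is a multiple of $\sum u_\alpha\otimes u_\alpha^*$, and the factor is clearly positive. So a rescaling gives $\nabla_+^*\nabla_+=H$.
\end{proof}

Any other invariant scalar product on $\mathcal T$ multiplies the two operators by positive constants. The spectral problem is thus always that of $H$, and we refer to the eigenvalues of $H$ as the energies.

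\section{The relation with the Casimir operators}\label{se:cas}

\subsection{Generalized Verma modules}

For an $\fl$-dominant weight $\lambda$, let $M(\lambda)=\cs\otimes W_\lambda$ be the $\cu$-module induced from $W_\lambda$, with $E_o$ acting as zero on $W_\lambda$. Put
\[
\ck(\lambda)=\Hom_\cl(W_\mu,M(\lambda))=\bigoplus_{|m|=k}\Hom_\cl(W_\mu,\cs_m\otimes W_\lambda),\qquad k=(\lambda-\mu,\omega).
\]
The dimension of the summand labelled by $m$ is the multiplicity of $W_\lambda$ in $W_{\gamma(m)}\otimes W_\mu$.

\begin{lemm}\label{le:quot}
For dominant $\lambda$, the natural map $\ck(\lambda)\to\Hom_\cl(W_\mu,V_\lambda)$ is surjective and commutes with $H$. It is bijective if $(\lambda+\mu,\alpha_o)\geq-1$.
\end{lemm}
\begin{proof}
The first claim holds because $M(\lambda)$ is semisimple over $\cl$. The kernel of $M(\lambda)\to V_\lambda$ is a quotient of $M(\lambda')$, where $\lambda'=\lambda-((\lambda,\alpha_o)+1)\alpha_o$. If $\ck(\lambda')\neq0$, then $\lambda'=\gamma(m)+\nu$ for a weight $\nu$ of $W_\mu$. In that case
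$-(\lambda,\alpha_o)-2=(\lambda',\alpha_o)\geq(\nu,\alpha_o)\geq(\mu,\alpha_o)$.
\end{proof}

The advantage of $M(\lambda)$ is that $\lambda$ can be moved continuously to a point of reducibility, as in the classical computation of Shapovalov determinants. For real $s$ we identify $M(\lambda+s\omega)$ with $\cs\otimes W_\lambda$. This leaves $\ff$ unchanged and multiplies $J$ by $z=q^{-2s}$. We also write $\ff$ for the multiplication $N\otimes\cs\to\cs$.

\begin{lemm}\label{le:split}
There are $\cl$-linear maps $\partial_\pm:\cs\to N\otimes\cs$ with $\partial_\pm1=0$ and
\begin{equation}\label{del}
\partial_\pm\ff=1+(1\otimes\ff)(\sigma^{\pm1}\otimes1)(1\otimes\partial_\pm),
\end{equation}
such that on $M(\lambda+s\omega)$
\begin{equation}\label{AB}
(q-q^{-1})H=A_+-zB_\lambda,\qquad A_\pm:=\ff\partial_\pm\otimes1,\qquad B_\lambda:=\ff J(\partial_-\otimes1).
\end{equation}
Here $J$ is taken at $s=0$.
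\end{lemm}
\begin{proof}
The map $\ee$ vanishes on $W_\lambda$, and $\ff$ is surjective in positive degrees. So \eqref{comm} determines $\ee$ by induction on the degree, and shows that it is affine in $z$. Write $(q-q^{-1})\ee=Y_+-zJY_-$. Naturality of the braiding gives
\[
J(1\otimes\ff)=(1\otimes\ff)(\sigma\otimes1)(1\otimes J)(\sigma\otimes1).
\]
Comparing powers of $z$ in \eqref{comm}, we find that $Y_\pm$ satisfy \eqref{del}. Define $\partial_\pm$ to be $Y_\pm$ for $\lambda=0$. The recursion \eqref{del} has a unique solution and does not involve $W_\lambda$. Hence $Y_\pm=\partial_\pm\otimes1$ for all $\lambda$.
\end{proof}

\begin{prop}\label{pr:rec}
Let $W_{\lambda'}\subset N\otimes W_\lambda$, and let $\iota:\cs\otimes W_{\lambda'}\to\cs\otimes W_\lambda$ be induced by the multiplication $\cs\otimes N\to\cs$. Then, as maps from $M(\lambda')$ to $M(\lambda)$,
\begin{align}
B_\lambda\iota-\iota B_{\lambda'}&=q^{c(\lambda')-c(\lambda)}\,(A_+\iota-\iota A_+),\label{recB}\\
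H\iota-\iota H&=\frac{1-q^{c(\lambda')-c(\lambda)}}{q-q^{-1}}\,(A_+\iota-\iota A_+).\label{recH}
\end{align}
\end{prop}
\begin{proof}
On $W_{\lambda'}\subset N\otimes W_\lambda$ one has $J=q^{c(\lambda')-c(\lambda)}$. Choose $s$ so that $z=q^{c(\lambda)-c(\lambda')}$. By \eqref{comm}, $\ee$ vanishes on the corresponding subspace of degree one in $M(\lambda+s\omega)$. In particular $E_o$ kills this subspace. Thus $\iota$ is a $\cu$-linear map $M(\lambda'+s\omega)\to M(\lambda+s\omega)$, and it commutes with $H$:
\[
(A_+-zB_\lambda)\iota=\iota(A_+-zB_{\lambda'}).
\]
This is \eqref{recB}. Since $\iota$, $A_+$ and the operators $B$ do not depend on $s$, we may insert \eqref{recB} in \eqref{AB} at $s=0$. The result is \eqref{recH}.
\end{proof}

\subsection{The Euler operators}

The operators $A_\pm$ deform the Euler operator. They act on $\cs_m$ by scalars $A_\pm(m)$. For quantum matrices, such eigenvalues belong to the theory of quantum Capelli operators \cite{BKV,LSS}. Proposition~\ref{pr:rec} yields them in all cases.

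\begin{prop}\label{pr:euler}
One has
\begin{equation}\label{euler}
A_\pm(m)=\sum_{i=1}^r\sum_{j=1}^{m_i}q^{\pm(2j-2-a(i-1))}.
\end{equation}
\end{prop}
\begin{proof}
Both sides are continuous in $q$, so we may assume \eqref{pieri}. Take $\mu=n\omega$ and $\lambda=n\omega+\gamma(m)$. Then $W_\mu$ is one dimensional, and $\ck(\lambda)$ is a line in the summand labelled by $m$. A copy of $W_\mu$ occurs in $N\otimes W_\nu$ only for $\nu=\mu+\theta$, and on it $J=q^{-2n-2p}$. Hence, on $\ck(\lambda)$,
\begin{equation}\label{line}
B_\lambda=q^{-2n-2p}A_-(m),\qquad H=\frac{A_+(m)-q^{-2n-2p}A_-(m)}{q-q^{-1}} .
\end{equation}
We note that with the values \eqref{euler} the last expression becomes
\begin{equation}\label{mono}
q^{-n-p}\sum_{i=1}^r\sum_{j=1}^{m_i}[2j-1+\rho_i+n]=q^{-n-p}\sum_{i=1}^r[m_i][m_i+\rho_i+n].
\end{equation}

Suppose that $m'=m-\delta_i$ is a partition, and take $n=0$. By \eqref{pieri}, the invariant vector of $\cs_m\otimes W_{\gamma(m)}$ lifts to an invariant vector of $\cs_{m'}\otimes N\otimes W_{\gamma(m)}$. The lift necessarily lies in $\cs_{m'}\otimes W_{\gamma(m')}$, for a submodule $W_{\gamma(m')}$ of $N\otimes W_{\gamma(m)}$. Put $\kappa_i=2m_i-2-a(i-1)$, so that $c(\gamma(m))-c(\gamma(m'))=2\kappa_i+2p$. Applying \eqref{recB} to the lift, we get
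\begin{equation}\label{box}
A_-(m)-A_-(m')=q^{-2\kappa_i}\big(A_+(m)-A_+(m')\big).
\end{equation}
The values \eqref{euler} satisfy this equation. We now use induction on $r$ and on $|m|$, starting from $A_\pm(0)=0$.

If $m$ is not a rectangle, it has two removable boxes. Their numbers $\kappa_i$ differ, so the two equations \eqref{box} determine $A_\pm(m)$.

If $m=(t^r)$, take $n=-t$. Then $\lambda=t(\gamma(1^r)-\omega)$ is dominant, and the lowest weight line of $V_\lambda$ is a copy of $W_{-t\omega}$. There $\nabla_-=0$, so Proposition~\ref{pr:H} and \eqref{heights} give
\[
H=-R(-t\omega)=q^{t-p}\,[t]\sum\nolimits_i[\rho_i].
\]
By \eqref{line} this is a second linear equation for $A_\pm(m)$, and by \eqref{mono} the values \eqref{euler} satisfy it. It is independent of \eqref{box} with $i=r$, since $q^{2t-2p-2\kappa_r}=q^{-2(t-1+\rho_r)}\neq1$.

Finally, let $m\ne0$ have fewer than $r$ parts. Consider the following subdiagram containing $o$. For $r=2$ it is the node $o$ alone. For $r>2$ it is $A_{2r-3}$ centred at $o$, $C_{r-1}$, $D_{2r-2}$ or $D_6$, for $\fg$ of type $A$, $C$, $D$ or $E_7$. It defines a space of rank $r-1$, with the same $a$ when $r>2$, and with the same roots $w_\fl\gamma_1,\dots,w_\fl\gamma_{r-1}$. Its algebra $\cs'\subset\cs$, generated by $N'\subset N$, therefore contains the highest weight vector of $\cs_m$. The braiding of $N$ restricts to that of $N'$: the two agree on $u_o\otimes N'$ by \eqref{br1}, and this subspace generates $N'\otimes N'$ under the smaller Levi algebra. By \eqref{del}, the operators $A_\pm$ restrict to those of $\cs'$, and the induction on $r$ applies.
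\end{proof}

\begin{rema}
We have shown on the way that \eqref{mono} gives the energies of the line bundles. For $\fg=\mathfrak{sl}(2)$ one finds $\Box_\nabla=q^{-n-2}([m][m+n+1]+\half[n])$. This is $q^{-1}$ times the expression of \cite{LRZ} for spin $m+n/2$. The factor comes from the normalization of the metric.
\end{rema}

\subsection{The Casimir formula}

On $N^{\otimes k}\otimes W_\lambda$, and for $0\le j\le k$, let $C_{\leq j}$ be the Casimir operator of the first $j$ factors. Let $C_{>j}$ be that of the remaining factors, $W_\lambda$ included. Put
\[
G_j=C_{\leq j}-C_{\leq j-1},\qquad D_j=C_{>j}-C_{>j-1}.
\]
Let $\pi$ send $v_1\otimes\dots\otimes v_k\otimes w$ to $v_1\cdots v_kw$, in $M(\lambda)$ or in $V_\lambda$. For $k=(\lambda-\mu,\omega)$, the image of $\pi$ contains every copy of $W_\mu$. The following formula therefore determines the gauged Laplacian of every bundle.

\begin{theo}\label{th:cas}
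For all $\lambda$ and $k$,
\begin{equation}\label{main}
H\circ\pi=\pi\circ\sum_{j=1}^kq^{G_j/2}\,\frac{1-q^{-D_j}}{q-q^{-1}} .
\end{equation}
\end{theo}
\begin{proof}
We work in $M(\lambda)$ and use induction on $k$, the case $k=0$ being clear. Restrict to a summand $N^{\otimes(k-1)}\otimes W_{\lambda'}$, with $W_{\lambda'}\subset N\otimes W_\lambda$. There $D_k=c(\lambda)-c(\lambda')$ and $\pi=\iota\pi'$, where $\pi'$ is the map for $\lambda'$. By induction, $\iota H\pi'$ gives the terms with $j<k$. By \eqref{recH}, it remains to show that
\[
(A_+\iota-\iota A_+)\pi'=\pi\,q^{G_k/2}.
\]
Both sides come from maps $N^{\otimes k}\to\cs^k$. Decompose $N^{\otimes k}$ by the $\cl$-type of the first $k-1$ factors and the $\cl$-type of all $k$ factors. Both maps vanish unless these types are $\cs_{m-\delta_i}$ and $\cs_m$, for some $m$ and $i$. In that case \eqref{euler} gives $A_+(m)-A_+(m-\delta_i)=q^{\kappa_i}$, while \eqref{casS} gives $G_k=2\kappa_i$.
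\end{proof}

On the copies of $W_\mu$ one has $\sum_jD_j=c(\lambda)-c(\mu)$. So the limit of \eqref{main} at $q=1$ is \eqref{class}.

\subsection{The location of the energies}

\begin{prop}\label{pr:loc}
List the partitions $m^{(1)},m^{(2)},\dots$, repeating each $m$ as often as $W_\lambda$ occurs in $W_{\gamma(m)}\otimes W_\mu$. The eigenvalues of $H$ on $\ck(\lambda)$ can be numbered $\varepsilon_1,\varepsilon_2,\dots$ so that
\[
0\leq A_+(m^{(j)})-(q-q^{-1})\,\varepsilon_j\leq\frac{r\,q^{a(r-1)}}{1-q^{-2}}\;J_\mu,\qquad
J_\mu:=\max_{W_\nu\subset W_\theta\otimes W_\mu}q^{c(\mu)-c(\nu)} .
\]
The bound does not depend on $\lambda$.
\end{prop}
\begin{proof}
We first give $\cs$ a Fock scalar product, in the manner of \cite{BS}. Let $\tau_i$ be $\sigma^{-1}$ acting on the factors $i,i+1$ of $N^{\otimes k}$. For a permutation $w$, let $\tau_w$ be the product of the $\tau_i$ along a reduced word. The sum $\Sigma_k=\sum_w\tau_w$ is self-adjoint by \eqref{br2}, and
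\[
\Sigma_k=(1\otimes\Sigma_{k-1})Q_k,\qquad Q_k=1+\tau_1+\tau_1\tau_2+\dots+\tau_1\cdots\tau_{k-1}.
\]
If $\pi_k:N^{\otimes k}\to\cs^k$ is the product, \eqref{del} gives $\partial_-\pi_k=(1\otimes\pi_{k-1})Q_k$. By induction, $\Sigma_k$ vanishes on $\ker\pi_k$. So $\langle\Sigma_k\,\cdot\,,\cdot\rangle$ descends to an invariant Hermitian form on $\cs^k$, for which $\partial_-=\ff^*$. The $\cs_m$ are mutually orthogonal, and for $v\in\cs_m$
\[
A_-(m)\langle v,v\rangle=\langle\partial_-v,\partial_-v\rangle .
\]
For $m\ne0$ we have $A_-(m)>0$, so $\partial_-$ is injective on $\cs_m$. By induction on $k$, the form is positive definite.

On $\cs\otimes W_\lambda$ the operator $A_+$ is now self-adjoint, while $B_\lambda=\ff J\ff^*$ and $A_-=\ff\ff^*$. On the copies of $W_\mu$ in $N\otimes M(\lambda)$ one has $0\leq J\leq J_\mu$. Hence $0\leq B_\lambda\leq J_\mu A_-$ on $\ck(\lambda)$. By \eqref{euler}, $A_-\leq rq^{a(r-1)}/(1-q^{-2})$. The claim follows from \eqref{AB} and the min-max principle.
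\end{proof}

By Lemma~\ref{le:quot}, the energies of $\ce(W_\mu)$ are among the $\varepsilon_j$. The numbers $A_+(m)$ do not depend on $\mu$. Thus the spectrum of every gauged Laplacian lies in clusters of bounded width around the spectrum of the scalar Laplacian.

\section{The bundles diagonalized by the symmetry}\label{se:class}

\begin{defi}\label{de:el}
The weight $\mu$ is \emph{elementary} if, up to an automorphism of the Dynkin diagram, $\mu=\mu_0+n\omega$ with $n\in\IZ$ and $\mu_0$ in the list below. There $t\ge0$ is any integer.
\end{defi}

The list also records the data needed for the spectrum. Suppose that $W_\lambda\subset W_{\gamma(m)}\otimes W_\mu$, and write $\lambda=\lambda_0+n\omega$. Put
\[
x_i=m_i+\half\rho_i\qquad(1\le i\le r),
\]
and let $l_j$ be the usual coordinates of $\lambda_0+\rho$. In each case we give the shape of $\lambda_0$ and define a vector $y$.

\begin{enumerate}
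\item[(0)] Any $\fg$, with $\mu_0=0$. Here $\lambda_0=\gamma(m)$ and $y=x$.
\item[(1)] Grassmannians, with any $\mu_0=(0,\dots,0,\mu_{o+1},\dots,\mu_\ell)$. We give $\lambda_0$ the same sum of coordinates as $\mu_0$, and $\rho$ the sum zero. The first $o$ coordinates of $\lambda_0$ are those of $m$, completed by zeros, and $y_j=-l_j$ for $j>o$.
\item[(2)] Lagrangian Grassmannians, with $\mu_0=\omega_j$. Here $\lambda_0=2m+\epsilon$, where $\epsilon\in\{0,1\}^\ell$ has $j$ nonzero entries, and $y=x+\epsilon$.
\item[(3)] Odd quadrics, with $\mu_0=\omega_\ell$. Here $\lambda_0=\gamma(m)+\mu_0-b\,\delta_2$ with $b\in\{0,1\}$, and $y=x+(1-b,b)$.
\item[(4)] Even quadrics, with $\mu_0=t\omega_\ell$. Here $\lambda_0=\gamma(m)+\mu_0-b(\delta_2+\delta_\ell)$ with $b\in\{0,\dots,t\}$, and $y=x+(t-b,b)$.
\item[(5)] Spinor varieties, with $\mu_0=t\omega_1$. The coordinate $2i$ of $\lambda_0$ is $m_i$, and $y_j=l_j-\half$ for odd $j$.
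\item[(6)] Spinor varieties, with $\mu_0=t(\omega_{\ell-1}-\omega_\ell)=(0,\dots,0,-t)$. The coordinate $2i-1$ of $\lambda_0$ is $m_i$ for $i\le r$, and $y_j=l_j+\half$ for the remaining indices $j$.
\item[(7)] The Cayley plane, with $\mu_0=t\omega_6$. We write a weight $\nu$ as $(\nu_0;\nu_1,\dots,\nu_5)$, where $\nu_0=(\nu,\omega)$ and the other coordinates are those of $\mathfrak{so}(10)$, chosen so that $\theta=(1;\half,\dots,\half)$. The coordinate $0$ of $\lambda_0$ is $|m|+2t/3$, and the coordinates $3$ and $4$ both equal $\half(m_1-m_2)$. We put
\[
y_\eta=\eta\cdot(l_1,l_2,l_5)+\tfrac14(|m|+2t+8),
\]
for the four vectors $\eta=(\pm\half,\pm\half,\pm\half)$ with an even number of minus signs.
\end{enumerate}

\begin{lemm}\label{le:tab}
Fix an elementary $\mu$, and let $\lambda,\lambda'$ be weights with $\ck(\lambda)\neq0$ and $\ck(\lambda')\ne0$.
\begin{enumerate}
\item[(i)] The weight $\lambda_0$ has the listed shape. In particular $\lambda$ determines $m$, $x$ and $y$.
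\item[(ii)] The number $c(\lambda_0)-\sum x_i^2-\sum y_j^2$ does not depend on $\lambda$.
\item[(iii)] If $\lambda-\lambda'\in\Phi$ and $m-m'$ is a coordinate vector, then $y-y'$ is a coordinate vector.
\end{enumerate}
\end{lemm}

The verification is in App.~\ref{app}. For every other $\mu$, the weight $\lambda$ fails to determine $m$.

\begin{lemm}\label{le:mix}
If $\mu$ is not elementary, then $r\geq2$, and the modules $W_{2\gamma_1}\otimes W_\mu$ and $W_{\gamma_1+\gamma_2}\otimes W_\mu$ have a common irreducible summand.
\end{lemm}
\begin{proof}
For $r=1$ every weight falls under (1). Let $r\geq2$ and suppose that there is no common summand. We show that $\mu$ is elementary. This is a statement about classical $\fl$-modules, so we put $q=1$.

Let $\mathfrak k\subset\mathfrak{gl}(\fn^+)$ be the stabilizer of the first summand of $\mathrm{Sym}^2\fn^+=W_{2\gamma_1}\oplus W_{\gamma_1+\gamma_2}$. The vectors $v$ with $v^2\in W_{2\gamma_1}$ form the cone over the orbit of the highest weight line \cite{Li}. This orbit is a Segre or Veronese variety, a quadric, a Grassmannian of planes, the spinor tenfold or the Cayley plane. In each case its automorphism group has Lie algebra $[\fl,\fl]$ \cite{De}. Hence $\mathfrak k=\fl$.

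An element of $\End_\fl(\fn^+\otimes W_\mu)=(\mathfrak{gl}(\fn^+)\otimes\End W_\mu)^\fl$ acts $\fl$-linearly on $\mathrm{Sym}^2\fn^+\otimes W_\mu$, with $\mathfrak{gl}(\fn^+)$ acting by derivations. By our assumption it preserves $W_{2\gamma_1}\otimes W_\mu$. So it lies in $(\fl\otimes\End W_\mu)^\fl$. By \cite{PRV}, this space has dimension $1+|I|$, where $I=\{j\neq o:(\mu,\alpha_j)\ne0\}$. Therefore $\fn^+\otimes W_\mu$ has at most $1+|I|$ irreducible summands.

Let $\fg$ be simply laced. Then $\fn^+$ is minuscule for $[\fl,\fl]$. The summands correspond to the $\alpha\in\Phi$ with $(\alpha,\alpha_j)\geq0$ for all $j\notin I\cup\{o\}$. Call the family of coefficients of $\alpha$ at the nodes of $I$ the type of $\alpha$. A maximal root of a given type gives a summand, so there are at most $1+|I|$ types. A chain of roots from $\alpha_o$ to $\theta$, with simple roots as steps, passes through $1+\sum_{j\in I}\theta_j$ types. Hence $\theta_j=1$ for $j\in I$, and all types lie on this chain. In particular the types are totally ordered. Applying this to the sums of simple roots along paths starting at $o$, we see that $I$ lies on one such path. This leaves exactly the cases (0), (1) and (4)--(7).

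For $\mathfrak{sp}(2\ell)$ we have $\fn^+=\mathrm{Sym}^2\IC^\ell$. Pieri's rule gives the summands $\mu+2\delta_1$ and $\mu+\delta_1+\delta_{j+1}$, for $j\in I$. It gives a further summand $\mu+\delta_{i+1}+\delta_{j+1}$ if $\mu-\omega_i-\omega_j$ is $\fl$-dominant for some $i,j\neq o$, equal or not. This leaves (0) and (2).

For $\mathfrak{so}(2\ell+1)$, the space $\fn^+$ is the vector representation of $\mathfrak{so}(2\ell-1)$. Besides the Cartan product, there are two summands for each $j\in I$ with $j\ne\ell$. If $\ell\in I$, there is one more when $(\mu,\alpha_\ell^\vee)=1$, and there are two more otherwise. This leaves (0) and (3).
\end{proof}

\begin{theo}\label{th:class}
For every $q>1$, the following conditions on $\ce(W_\mu)$ are equivalent.
\begin{enumerate}
\item[(a)] The gauged Laplacian is a scalar on each isotypic component.
\item[(b)] The difference between its largest and smallest eigenvalue on an isotypic component is bounded independently of the component.
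\item[(c)] The weight $\mu$ is elementary.
\end{enumerate}
When they hold, the value of $\Box_\nabla$ on $V_\lambda^*\otimes\Hom_\cl(W_\mu,V_\lambda)$ is
\begin{equation}\label{spec}
\frac{\chi(\lambda)-\chi(\mu)}{q^{p}\,(q-q^{-1})^2}+\half R(\mu),\qquad
\chi(\lambda):=\sum\nolimits_iq^{2x_i}+q^{-2n}\sum\nolimits_jq^{-2y_j}.
\end{equation}
\end{theo}
\begin{proof}
Assume (c). We show, by induction on $k=(\lambda-\mu,\omega)$, that $H$ acts on $\ck(\lambda)$ as the first term of \eqref{spec}. For $k=0$ we have $\lambda=\mu$ and $H=0$. For $k>0$ we have $\cs^k=\cs^{k-1}N$, so $\ck(\lambda)$ is the sum of the spaces $\iota\,\ck(\lambda')$ over all $W_{\lambda'}\subset N\otimes W_\lambda$.

Consider a nonzero such space. Then $\lambda-\lambda'\in\Phi$, and by Lemma~\ref{le:tab}(i) we have $m-m'=\delta_i$ for some $i$. By (iii) and (ii), $y-y'=\delta_j$ for some $j$, and
\[
c(\lambda)-c(\lambda')=c(\lambda_0)-c(\lambda_0')+2n=2x_i+2y_j+2n-2 .
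\]
Moreover $A_+(m)-A_+(m')=q^{2x_i-1-p}$. By \eqref{recH}, $H$ acts on $\iota\,\ck(\lambda')$ as its value on $\ck(\lambda')$ plus
\[
\frac{q^{2x_i-1}-q^{1-2y_j-2n}}{q^p\,(q-q^{-1})}=\frac{\chi(\lambda)-\chi(\lambda')}{q^p\,(q-q^{-1})^2}.
\]
This completes the induction. With Lemma~\ref{le:quot} and Proposition~\ref{pr:H}, it proves \eqref{spec} and (a). Clearly (a) implies (b).

Now assume that (c) fails, and let $W_\nu$ be a common summand as in Lemma~\ref{le:mix}. For an integer $t\geq0$ put
\[
\lambda=\nu+t\gamma(1^r),\qquad m=(t+2,t,\dots,t),\qquad m'=(t+1,t+1,t,\dots,t).
\]
A tensor product multiplicity does not decrease when the same dominant weight is added to one factor and to the summand \cite{PRV}. So $W_\lambda$ occurs in both $W_{\gamma(m)}\otimes W_\mu$ and $W_{\gamma(m')}\otimes W_\mu$. Since $(\gamma(1^r),\alpha_o)\ge1$, for large $t$ the weight $\lambda$ is dominant and $\ck(\lambda)=\Hom_\cl(W_\mu,V_\lambda)$, by Lemma~\ref{le:quot}. By Proposition~\ref{pr:loc}, this space carries two energies whose difference is
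\[
\frac{A_+(m)-A_+(m')}{q-q^{-1}}+O(1)=q^{2t}\,\frac{q^2-q^{-a}}{q-q^{-1}}+O(1),\qquad t\to\infty .
\]
Hence (b) fails.
\end{proof}

\begin{rema}
The degeneracies of the levels \eqref{spec} are given by the classical branching rules. In case (1) one may take $n=0$. Then $\chi(\lambda)$ equals, up to an additive constant, the eigenvalue $\sum_jq^{2l_j}$ of the standard Casimir element of $\cu_q(\mathfrak{gl}(\ell))$. For $\ell=2$ one recovers the Casimir relation of \cite{LRZ}. On the other hand, $\theta$ is never elementary when $r\geq2$. So the classical levels already split on the bundle of $1$-forms.
\end{rema}

\section{Energies which are not given by radicals}\label{se:gal}

One might still hope for a formula in $q$-numbers for the split levels. We show that in general there is none. We now regard $q$ as a variable. By \eqref{main}, the characteristic polynomial of $H$ on $\Hom_\cl(W_\mu,V_\lambda)$ has coefficients in $\IQ(q^{1/2})$.

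We use two standard facts (see \cite{Se}). The first concerns a monic polynomial over an integrally closed domain containing $\IQ$: the Galois group of its reduction modulo a prime ideal is a subquotient of its own Galois group. The second is Hilbert's irreducibility theorem: for a polynomial over $\IQ(t_1,\dots,t_n)$, the integer points at which the Galois group changes have density zero. We write $\mathfrak S_d$ for the symmetric group.

\begin{lemm}\label{le:jac}
Let $d\geq1$, and put $\phi_i=i(i+b)$ and $\psi_i=(d-i)(d-i-1+a/2)$. Define an operator $P$ on a basis $v_0,\dots,v_d$ by
\[
Pv_i=(\phi_i+\psi_i+ti)\,v_i+\phi_i\,v_{i-1}+\psi_i\,v_{i+1}.
\]
For some positive integers $b,t$, the characteristic polynomial of $P$ has Galois group $\mathfrak S_{d+1}$ over $\IQ$.
\end{lemm}
\begin{proof}
For real $t$ and $b>-1$, all products $\phi_i\psi_{i-1}$ with $1\le i\le d$ are positive. So $P$ is similar to a Jacobi matrix, and its spectrum is real and simple.

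At $b=-1$ only the product with $i=1$ vanishes. The eigenvalues are then the constant $\psi_0$ and the eigenvalues $\xi_1(t)<\dots<\xi_d(t)$ of the Jacobi block with indices $1,\dots,d$. One has $\xi_j'(t)\geq1$. Hence $\xi_j$ crosses $\psi_0$ transversally at some point $t_j$. The two eigenvalues which meet there are the $j$-th and the $(j+1)$-th in increasing order.

Near $(t,b)=(t_j,-1)$ the square of their difference is an analytic function, real for real arguments. For $b=-1$ it has a double zero at $t_j$. For $b$ slightly larger than $-1$ it therefore has two zeros near $t_j$. They are not real, so they are complex conjugate and simple. Follow the real axis to $t_j$, turn around one of these zeros, and return. This loop exchanges the $j$-th and the $(j+1)$-th eigenvalue and fixes the others.

For such $b$ the monodromy in $t$ thus contains all adjacent transpositions. So the Galois group over $\IQ(b,t)$ is $\mathfrak S_{d+1}$, and Hilbert's theorem applies.
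\end{proof}

\begin{theo}\label{th:gal}
Let $r\geq2$. For every $d\geq1$ there are $\mu$ and $\lambda$ such that $\mathfrak S_{d+1}$ is a subquotient of the Galois group, over $\IQ(q^{1/2})$, of the characteristic polynomial of $\Box_\nabla$ on $\Hom_\cl(W_\mu,V_\lambda)$.

Consequently, the energies of all the bundles $\ce(W_\mu)$ are expressible by radicals over $\IQ(q)$ if and only if the base is a quantum projective space.
\end{theo}
\begin{proof}
The last statement follows from the first with $d\geq4$, together with \eqref{spec} for $r=1$. To prove the first, take $b,t$ from Lemma~\ref{le:jac} and put
\[
\eta=(d+b)\gamma_1+d\gamma_2,\qquad k=2d+b,\qquad\mu=\lambda-\eta .
\]
We take $\lambda$ far from the walls of the dominant chamber, so that $\Hom_\cl(W_\mu,V_\lambda)=\ck(\lambda)$. We shall reach the matrix $P$ from $H$ by successive specializations.

\emph{The first order in $q-1$.} The maps $\pi$, $G_j$ and $D_j$ are regular at $q=1$ and tend to their classical versions. With $\hbar=\log q$, the $j$-th term of \eqref{main} is
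\[
\half D_j+\tfrac{\hbar}4(G_j-D_j)D_j+O(\hbar^2).
\]
On the copies of $W_\mu$, the equality $\sum D_j=c(\lambda)-c(\mu)$ holds for every $q$. Therefore
\begin{equation}\label{first}
\frac4{q-1}\Big(H-\half\big(c(\lambda)-c(\mu)\big)\Big)
\end{equation}
is regular at $q=1$ on $\ck(\lambda)$. Its value there is the operator $T(\lambda)$ induced by the classical operator $\sum_j(G_j-D_j)D_j$. In the next two steps everything is classical.

\emph{The dependence on $\lambda$.} Let $X$ be $N^{\otimes k}$ or $\cs^k$. To a highest weight vector $\zeta\in X\otimes W_\lambda$ of weight $\lambda-\eta$, assign its component along the highest weight vector of $W_\lambda$. For $\lambda$ far from the walls, this identifies $\Hom_\fl(W_\mu,X\otimes W_\lambda)$ with the weight space $X[-\eta]$, naturally in $X$ \cite{PRV}.

In this picture the $G_j$ do not depend on $\lambda$. Since $C_N=0$, the operator $-\half D_j$ is the Casimir tensor of $\fl$, acting between the $j$-th factor and all the later ones. Let $e_\beta,f_\beta$ be dual root vectors of $\fl$, for $\beta>0$. Using $(1\otimes e_\beta)\zeta=-(e_\beta\otimes1)\zeta$, we see that the term which involves $W_\lambda$ acts on $N^{\otimes k}[-\eta]$ as
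\[
(\wt_j,\lambda)-\sum\nolimits_\beta f_\beta^{(j)}e_\beta .
\]
Here $\wt_j$ and $f_\beta^{(j)}$ refer to the $j$-th factor. So $D_j+2(\wt_j,\lambda)$ is independent of $\lambda$.

Write $\cs$ as the polynomial algebra in root vectors $z_\alpha$ of weight $-\alpha$. It follows that $T(\lambda)$ is an operator on $\cs^k[-\eta]$ which is a polynomial of degree at most two in $\lambda$, with rational coefficients. Its quadratic part is
\[
-4\sum_{\alpha\in\Phi}(\alpha,\lambda)^2\,z_\alpha\frac{\partial}{\partial z_\alpha}.
\]
Adding $s\omega$ to $\lambda$ adds $2s$ to each $D_j$. As $\sum D_j$ is a scalar and $\sum G_j$ induces $C_{\cs^k}$,
\[
T(\lambda+s\omega)=T(\lambda)+2s\,C_{\cs^k}+\text{scalar}.
\]
These polynomial identities hold for all $\lambda$. Restrict to the curve $\lambda=u(\gamma_1-\gamma_2)+4u^2\omega/t$. After subtraction of a scalar, $u^{-2}T(\lambda)$ tends, as $u\to\infty$, to
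\[
T_\infty=-4\sum_{\alpha\in\Phi}(\alpha,\gamma_1-\gamma_2)^2\,z_\alpha\frac{\partial}{\partial z_\alpha}+\frac8t\,C_{\cs^k},
\]
which is a Hamiltonian of Gaudin type.

\emph{An invariant subspace.} We use the standard description of the rank two part of $\fn^-$ (see \cite{FK}). The roots $\alpha\in\Phi$ with $(\alpha,\gamma_1+\gamma_2)=2$ are $\gamma_1$, $\gamma_2$ and $a$ further roots, which are orthogonal to $\gamma_1-\gamma_2$. The lowest weight vector of $\cs_{(1,1)}$ is a nondegenerate quadratic form in the corresponding variables. With $z_i=z_{\gamma_i}$, and a linear change of the other $a$ variables, it reads
\[
Z=z_1z_2+Q,\qquad Q=w_1^2+\dots+w_a^2 .
\]
Let $Z(\partial)=\partial_{z_1}\partial_{z_2}+\frac14\sum\partial_{w_j}^2$. If $f$ is a homogeneous polynomial of degree $m_1-m_2$ in these variables, with $Z(\partial)f=0$, then $Z^{m_2}f\in\cs_{(m_1,m_2)}$.

On $Z^{m_2}f$ the operator $Z\,Z(\partial)$ has the eigenvalue $m_2(m_1+a/2)$. Comparison with \eqref{casS} gives, on all polynomials of degree $k$ in these variables,
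\[
C_{\cs^k}=2k^2-2k-4Z\,Z(\partial).
\]
The vectors $v_i=z_1^{\,b}(z_1z_2)^iQ^{d-i}$, for $0\leq i\leq d$, lie in $\cs^k[-\eta]$, and
\[
Z\,Z(\partial)\,v_i=\phi_i(v_{i-1}+v_i)+\psi_i(v_i+v_{i+1}).
\]
The first term of $T_\infty$ acts on $v_i$ as $-16(2i+b)$. So $T_\infty$ preserves the span of the $v_i$, and equals $-(8/t)P$ there, up to a rational scalar.

\emph{Conclusion.} The Galois group of the characteristic polynomial of $T_\infty$ maps onto $\mathfrak S_{d+1}$. We obtained $T_\infty$ from $T(\lambda)$ by restricting to a curve, making an affine change of the eigenvalues, and putting $u=\infty$. Hence $\mathfrak S_{d+1}$ is a subquotient of the Galois group for $T(\lambda)$ over the field of rational functions of $\lambda$. By Hilbert's theorem, the same holds over $\IQ$ for some integral $\lambda$ far from the walls. For this $\lambda$, the operator $T(\lambda)$ is the specialization of \eqref{first} at $q^{1/2}=1$. So $\mathfrak S_{d+1}$ is a subquotient of the Galois group for $H$, and for $\Box_\nabla$, over $\IQ(q^{1/2})$.
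\end{proof}

\appendix

\section{Computations for the elementary bundles}\label{app}

We prove Lemma~\ref{le:tab}. We may take $n=0$. The sign $\equiv$ means equality up to a term independent of $\lambda$, so $c(\lambda_0)\equiv(\lambda_0+\rho,\lambda_0+\rho)$. We write $|x|^2=\sum x_i^2$. By \cite{PRV}, the difference $\lambda_0-\gamma(m)$ is the weight of a vector of $W_{\mu_0}$ which is highest for the subalgebra $\mathfrak m\subset\fl$ defined by the simple roots orthogonal to all the $\gamma_i$.

\medskip\noindent\emph{Case (0).} Here $c(\gamma(m))=2\sum m_i(m_i+\rho_i)\equiv2|x|^2$, and the rest is clear.

\medskip\noindent\emph{Case (1).} The algebra $\mathfrak{gl}(o)$ acts trivially on $W_{\mu_0}$, which gives (i). One has $l_i=x_i$ for $i\leq r$, while $l_i$ is constant for $r<i\leq o$. This gives (ii). The roots in $\Phi$ are $\delta_i-\delta_j$ with $i\leq o<j$, which gives (iii).

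\medskip\noindent\emph{Case (2).} The weights of $W_{\mu_0}=\Lambda^j\IC^\ell$ are the vectors $\epsilon$, and $\gamma(m)=2m$. The invariant form is one half of the Euclidean one, and $l_i=2x_i+\epsilon_i$. Thus
\[
c(\lambda_0)\equiv\half\sum(2x_i+\epsilon_i)^2=|x|^2+|y|^2-\half j .
\]
In (iii), let $m-m'=\delta_i$. The root $\lambda-\lambda'$ is a sum of two coordinate vectors. One of them is $\delta_i$, because the entries of $\epsilon-\epsilon'=\lambda-\lambda'-2\delta_i$ are at least $-1$. The other one is $y-y'$.

\medskip\noindent\emph{Cases (3) and (4).} Put $t=1$ in case (3). There $\mathfrak m=\mathfrak{so}(2\ell-3)$, and the spin module has two $\mathfrak m$-highest vectors, of weights $\mu_0$ and $\mu_0-\delta_2$. In case (4), $\mathfrak m=\mathfrak{so}(2\ell-4)$, and the Gelfand--Tsetlin rule gives $t+1$ such vectors. They are the Cartan products of the two which occur for $t=1$, so their weights are $\mu_0-b(\delta_2+\delta_\ell)$. Now $\gamma(m)=(m_1+m_2,m_1-m_2,0,\dots,0)$. The value of $b$ is determined by parity in case (3), and by the last coordinate in case (4). This gives (i).

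Next, $l_1=x_1+x_2+t/2$ and $l_2=x_1-x_2+t/2-b$, so that
\[
l_1^2+l_2^2+(t/2-b)^2=|x|^2+|y|^2-t^2/4 .
\]
The third square is $1/4$ in case (3) and $l_\ell^2$ in case (4). The other coordinates are constant, and (ii) follows.

For (iii), the condition $\lambda-\lambda'\in\Phi$ forces $b-b'\in\{0,1\}$ if $m-m'=\delta_1$, and $b-b'\in\{0,-1\}$ if $m-m'=\delta_2$. In each case $y-y'$ is $\delta_1$ or $\delta_2$.

\medskip\noindent\emph{Cases (5) and (6).} Here $\gamma(m)=(m_1,m_1,m_2,m_2,\dots)$. By Pieri's rule, $\lambda_0$ is obtained by adding, respectively removing, a horizontal strip of size $t$. This gives (i). Let $I$ be the set of the $r$ positions at which $\lambda_0$ has the entries $m_i$, and use the upper signs in case (5). The $x_i$ are the numbers $l_j\pm\half$ with $j\in I$, and the $y_j$ are the numbers $l_j\mp\half$ with $j\notin I$. Hence
\[
|x|^2+|y|^2\equiv\sum_jl_j^2\pm\Big(\sum_{j\in I}l_j-\sum_{j\notin I}l_j\Big).
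\]
The bracket is constant, because the size of the strip is fixed. This gives (ii). In (iii), the root $\lambda-\lambda'$ is a sum of two coordinate vectors, and exactly one of them has its index in $I$.

\medskip\noindent\emph{Case (7).} In our coordinates $(\nu,\nu)=\frac34\nu_0^2+\nu_1^2+\dots+\nu_5^2$. The roots in $\Phi$ are $(1;\pm\half,\dots,\pm\half)$ with an even number of minus signs, and
\[
\gamma_2=(1;\half,-\half,-\half,-\half,-\half),\qquad\rho=(8;4,3,2,1,0),\qquad\omega_6=(\tfrac23;1,0,0,0,0).
\]
The algebra $\mathfrak m=\mathfrak{sl}(4)$ acts on the coordinates $2,\dots,5$, and $W_{\mu_0}\subset\mathrm{Sym}^t(\IC^4\oplus\IC^{4*}\oplus\IC^2)$. In these four coordinates, the $\mathfrak m$-highest weights therefore have the form $(b,0,0,-b')$. This gives (i).

Put $M=|m|+8=x_1+x_2$. Since $x_1-x_2=m_1-m_2+3$,
\[
l_3^2+l_4^2\equiv\half(x_1-x_2)^2,\qquad\tfrac34\,l_0^2=\tfrac34(M+2t/3)^2\equiv\half M^2+\tfrac14(M+2t)^2 .
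\]
The four vectors $\eta$ have sum zero and satisfy $\eta\cdot\eta'=\delta_{\eta\eta'}-\frac14$. Thus $|y|^2=l_1^2+l_2^2+l_5^2+\frac14(M+2t)^2$, and (ii) follows. In (iii), the coordinates $3$ and $4$ of the root $\lambda-\lambda'$ are equal. So its coordinates $1,2,5$ form one of the four vectors, say $\eta'$, and $y_\eta-y'_\eta=\eta\cdot\eta'+\frac14=\delta_{\eta\eta'}$. \qed

\end{document}
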